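\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\dic}{\mathrm{Dic}}
\newcommand{\pa}{\partial}
\newcommand{\lo}{\looparrowright}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\title[Smale invariants of Kinjo's immersions]
{Smale invariants of Kinjo's immersions via complex framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kinjo's theorem on the Smale invariants and bordism
classes of the immersions of the $3$-sphere into $4$-space associated with
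Dynkin diagrams of types $A$ and $D$. The differential of each of these
immersions is homotopic to a family of complex linear maps, so the Smale
invariant is determined by the normal degree. The same argument covers type $E$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}
An immersion of a spherical space form $S^3/\Gamma$ into $\R^4$ lifts to an
immersion of $S^3$, and one may ask for the regular homotopy class of the lift.
Ekholm and Takase \cite{e-t} answered this for immersions of the lens spaces
$L(2n,1)$ that bound immersed disk bundles over $S^2$. Kinjo \cite{kinjo} did
so for two families that bound immersed plumbings. In this paper we give a
direct proof of her theorem.

The two families are defined as follows. Let $\Gamma$ be a finite group of unit
quaternions and let $T$ be its Dynkin diagram. The cyclic group $\Z_n$
corresponds to $A_{n-1}$, and the dicyclic group
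$\dic_n=\langle e^{\pi i/n},j\rangle$ of order $4n$ to $D_{n+2}$. Here $A_0$ is
empty and $D_3=A_3$. Write $P(T,m)$ for the oriented $4$-manifold plumbed along
$T$ from $D^2$-bundles over $S^2$ of Euler number $m$, with $P(A_0,m)=D^4$. The
boundary of $P(T,2)$ is $S^3/\Gamma$. The disk bundle of Euler number $2$ is
immersed in $\R^4$ as the normal bundle of a $2$-sphere with one double point,
and plumbing such immersions gives an orientation-preserving immersion
$K\colon P(T,2)\lo\R^4$. Consider the composite
\begin{equation}\label{eq:f}
f\colon S^3\longrightarrow \pa P(T,2)\stackrel{K}{\lo}\R^4,
\end{equation}
where the first map is an orientation-preserving universal covering, boundaries
being oriented by the outward normal first. The choice of covering does not
affect the regular homotopy class, since orientation-preserving diffeomorphisms
of $S^3$ are isotopic to the identity \cite{cerf}. Kinjo's immersions $f_n$ and
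$g_n$ are the cases $T=A_{n-1}$ and $T=D_{n+2}$ of \eqref{eq:f}.

Immersions $f\colon S^3\lo\R^4$ are classified up to regular homotopy by the
Smale invariant $\Omega(f)\in\pi_3(\SO_4)=\Z\oplus\Z$ \cite{smale}; see
Section~\ref{sect:smale} for the generators. The bordism group of immersions of
closed oriented $3$-manifolds into $\R^4$ is $\pi_3^S\cong\Z_{24}$, and the
class $[f]$ of $f$ in it is the image of $\Omega(f)$ under stabilization and the
$J$-homomorphism. Explicitly (see \cite[p.~180]{hughes}, \cite[\S2.2]{e-t}),
\begin{equation}\label{eq:bordism}
[f]=a+2b \bmod 24\qquad\text{if}\quad \Omega(f)=(a,b).
\end{equation}

\begin{thm}[Kinjo \cite{kinjo}]\label{thm:main}
For every $n>0$,
\[
\Omega(f_n)=(n^2-1,\,0),\qquad \Omega(g_n)=(4n^2+12n-1,\,0).
\]
Hence $[f_n]=n^2-1$ and $[g_n]=4n^2+12n-1$ in $\Z_{24}\cong\pi_3^S$. The class
$[f_n]$ is a generator exactly when $6\mid n$, and $[g_n]$ is a generator
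exactly when $3\mid n$.
\end{thm}

We obtain both cases from one formula.

\begin{thm}\label{thm:general}
Let $\Gamma\subset S^3$ be a finite subgroup whose Dynkin diagram $T$ has $r$
vertices, and let $K\colon P(T,2)\lo\R^4$ be any orientation-preserving
immersion. Then the immersion \eqref{eq:f} satisfies
\[
\Omega(f)=\bigl(\abs{\Gamma}(r+1)-1,\;0\bigr).
\]
\end{thm}

In the earlier proofs the first component comes from the normal degree, as it
does here, and the work lies in the second. Kinjo constructs singular Seifert
surfaces by Kirby calculus, counts their rank $2$ points and applies the formula
of \cite{e-t}. Tanabe \cite{tanabe} gave another proof, which also settles type
$E$. Using almost contact and complex structures, he computes the Wu and
Saeki--Sz\H{u}cs--Takase invariants of two immersions of $S^3/\Gamma$ into
$\R^5$, and concludes that Kinjo's immersion is, up to orientation, regularly
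homotopic there to the link of a simple singularity. He then applies the theorem
of N\'emethi and Pint\'er \cite{n-p} that expresses the Smale invariant of a
holomorphic germ $(\C^2,0)\to(\C^3,0)$ by its number of cross caps.

We show instead that $\Omega(f)$ lies in the image of $\pi_3(\GL_2(\C))$, where
the second component is zero. No singular points are counted, no signature
formula is used, and $\R^5$ does not appear. Besides elementary homotopy theory
and the Poincar\'e--Hopf theorem, we need only the classical description of the
plumbing as a resolution of $\C^2/\Gamma$, which is the usual way of identifying
its boundary. Two ideas have close precedents. N\'emethi and Pint\'er \cite{n-p}
compute Smale invariants in $\R^5$ from a complex Jacobian through
$\pi_3(U)\to\pi_3(\SO)$. Seade \cite{seade} uses the Poincar\'e--Hopf theorem to
compare a complex framing of a Milnor fiber with the canonical framing of its
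boundary.

Section~\ref{sect:smale} computes the Smale invariant when the differential is
complex linear up to homotopy. Section~\ref{sect:plumb} shows that every framing
of the plumbing is homotopic to a complex one. Section~\ref{sect:proof} combines
the two.

\section{Smale invariants in terms of complex linear maps}\label{sect:smale}
We regard $\R^4$ as the quaternions $\HH$, oriented by $(1,i,j,k)$, with unit
ball $B^4$ and $S^3=\pa B^4$. As in \cite[\S22]{steenrod} and \cite{e-t,kinjo},
the pair $(a,b)$ stands for the class $a[\sigma]+b[\rho]$ in
$\pi_3(\SO_4)=\pi_3(\GL_4^+(\R))$, where
\[
\sigma(x)y=xy,\qquad \rho(x)y=xyx^{-1}\qquad (x\in S^3,\ y\in\HH).
\]
The Smale invariant of $f\colon S^3\lo\R^4$ is the class that compares the
stable framing of $f$ with that of the standard sphere. That is, if $F$ is an
orientation-preserving immersion of a collar of $S^3$ in $B^4$ which extends
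$f$, then
\begin{equation}\label{eq:smale}
\Omega(f)=[\,x\mapsto dF_x\,]\in\pi_3(\GL_4^+(\R)).
\end{equation}

We let $\C$ act on $\HH$ by \emph{right} multiplication, and identify $\C^2$
with $\HH$ by $(z,w)\mapsto z+jw$, as in \cite{k-m}. Thus
$\GL_2(\C)\subset\GL_4^+(\R)$. This choice has two consequences.
\begin{enumerate}
\item[(i)] Left multiplication is complex linear. The matrix of $\sigma(z+jw)$ is
$\bigl(\begin{smallmatrix}z&-\bar w\\ w&\bar z\end{smallmatrix}\bigr)$, so
$\sigma$ is an isomorphism of $S^3$ onto $\SU_2$.
\item[(ii)] The complex orientation of $\HH$ is given by
$(1,i,j,ji)=(1,i,j,-k)$, so it is \emph{opposite} to the orientation of $\R^4$.
\end{enumerate}

\begin{lem}\label{lem:degree}
Suppose that $A\colon S^3\to\GL_4^+(\R)$ is homotopic to a map into
$\GL_2(\C)$. Then $[A]=(d-1,0)$, where $d$ is the degree of the map
\[
S^3\to S^3,\qquad x\mapsto A(x)x/\abs{A(x)x}.
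\]
\end{lem}
\begin{proof}
Recall that the map $x\mapsto x^m$ of $S^3$ has degree $m$. Since $\GL_2(\C)$ is
homotopy equivalent to $\SU_2\times S^1$, it follows from (i) that $A$ is
homotopic to $x\mapsto\sigma(x^a)$ for some $a\in\Z$. Hence $[A]=(a,0)$. The
degree $d$ is unchanged by a homotopy of $A$, and $\sigma(x^a)x=x^{a+1}$. Hence
$d=a+1$.
\end{proof}

\section{Plumbing and complex framings}\label{sect:plumb}
Let $\Gamma$, $T$ and $r$ be as in Theorem~\ref{thm:general}. By (i), left
multiplication makes $\Gamma$ a subgroup of $\SU_2$. Let
$\pi\colon X\to\C^2/\Gamma$ be the minimal resolution, which is biholomorphic
over the complement of the origin, and put $W=\pi^{-1}(B^4/\Gamma)$. We use the
following classical result.

\begin{thm}[Du Val \cite{duval}; see {\cite[Chapter~IV]{lamotke}},
{\cite[\S8]{h-n-k}}]\label{thm:duval}
The exceptional set of $\pi$ consists of $r$ smooth rational curves
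$E_1,\dots,E_r$ of self-intersection $-2$, meeting transversally according to
$T$. With its complex orientation, $W$ is the plumbing $P(T,-2)$ whose
zero-sections are these curves.
\end{thm}

For the trivial group this just says $W=B^4$. Reversing the orientation of a
plumbing along a tree changes the signs of the Euler numbers. From now on we
therefore give $W$ the \emph{opposite} of its complex orientation, and identify
it with $P(T,2)$. By (ii), any complex linear isomorphism between $T_yW$ and
$\HH=\R^4$ is then orientation-preserving.

The plumbing deformation retracts onto its zero-sections. As $T$ is a tree,
\begin{equation}\label{eq:wedge}
W\simeq \underbrace{S^2\vee\dots\vee S^2}_{r},\qquad \chi(W)=r+1.
\end{equation}
By a \emph{framing} of $W$ we mean a continuous family of orientation-preserving
linear isomorphisms $T_yW\to\HH$, $y\in W$.

\begin{lem}\label{lem:framing}
Every framing of $W$ is homotopic to a complex linear one.
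\end{lem}
\begin{proof}
Along $E_l$ the bundle $TW$ splits into the tangent and normal bundles of $E_l$,
so
\[
\langle c_1(TW),[E_l]\rangle=\chi(E_l)+E_l\cdot E_l=2-2=0 .
\]
The classes $[E_l]$ generate $H_2(W;\Z)$, and a complex vector bundle over a
wedge of $2$-spheres is determined by its rank and $c_1$. So by \eqref{eq:wedge}
there is a complex linear framing $\tau$. Any other framing has the form
$h(y)\circ\tau_y$ for a map $h\colon W\to\GL_4^+(\R)$. This group is connected
and has $\pi_2=0$. By \eqref{eq:wedge} again, $h$ is homotopic to the constant
map at the identity.
\end{proof}

\section{Proof of main theorem}\label{sect:proof}
\subsection{Proof of Theorem~\ref{thm:general}}
The quotient map followed by $\pi^{-1}$ is a holomorphic local diffeomorphism
\[
p\colon B^4\setminus\{0\}\to W.
\]
It preserves orientations, and it restricts to a universal covering
$S^3\to\pa W$ of degree $\abs{\Gamma}$. We take this as the covering in
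\eqref{eq:f}. Then $F=K\circ p$ is an orientation-preserving immersion extending
$f$, so by \eqref{eq:smale} the invariant $\Omega(f)$ is the class of
\[
A(x)=dK_{p(x)}\circ dp_x\qquad(x\in S^3).
\]

\textit{Step~1: $A$ is homotopic to a map into $\GL_2(\C)$.}
The differential $dK$ is a framing of $W$. By Lemma~\ref{lem:framing} it is
homotopic to a complex linear framing $\tau$. Thus $A$ is homotopic to
$x\mapsto\tau_{p(x)}\circ dp_x$, and both factors are complex linear.

\textit{Step~2: the degree in Lemma~\ref{lem:degree} is $d=\abs{\Gamma}(r+1)$.}
Since $\Gamma$ acts linearly, the formula $\nu(p(x))=dp_x(x)$ defines an outward
vector field $\nu$ along $\pa W$. The map $x\mapsto A(x)x/\abs{A(x)x}$ is the
composite of the covering $S^3\to\pa W$ with
\[
N\colon\pa W\to S^3,\qquad N(y)=dK_y(\nu(y))/\abs{dK_y(\nu(y))}.
\]
Extend $\nu$ to a vector field on $W$ with isolated zeros. The degree of $N$ is
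the sum of the local degrees of $y\mapsto dK_y(\nu(y))$ at these zeros. Near
each zero $K$ is an oriented chart, so the local degree is the index of $\nu$.
The Poincar\'e--Hopf theorem \cite[\S6]{milnor} and \eqref{eq:wedge} give
$\deg N=\chi(W)=r+1$. Hence $d=\abs{\Gamma}(r+1)$.

By Lemma~\ref{lem:degree}, $\Omega(f)=(\abs{\Gamma}(r+1)-1,0)$. \qed

\subsection{Types $A$ and $D$}
We now deduce Theorem~\ref{thm:main}. For $f_n$ we have $\abs{\Gamma}=n$ and
$r=n-1$, and for $g_n$ we have $\abs{\Gamma}=4n$ and $r=n+2$. So
Theorem~\ref{thm:general} gives
\[
\Omega(f_n)=(n\cdot n-1,\,0),\qquad
\Omega(g_n)=(4n(n+3)-1,\,0)=(4n^2+12n-1,\,0),
\]
and the bordism classes follow from \eqref{eq:bordism}.

An integer generates $\Z_{24}$ exactly when it is prime to $2$ and to $3$. The
number $n^2-1$ is odd exactly when $n$ is even, and is prime to $3$ exactly when
$3\mid n$. The number $4n^2+12n-1$ is always odd and is congruent to $n^2-1$
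modulo $3$. This proves the last assertion. \qed

\begin{rem}
For $E_6$, $E_7$ and $E_8$ the group $\Gamma$ has order $24$, $48$ and $120$.
Theorem~\ref{thm:general} gives the Smale invariants $(167,0)$, $(383,0)$ and
$(1079,0)$, which are the values found by Tanabe \cite{tanabe}.
\end{rem}

\end{document}
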